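# A short proof of the classification of nice reflection arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoge and Röhrle proved that the arrangement of an irreducible complex reflection group is nice if and only if it is supersolvable or the group is $G(r,r,3)$ with $r\ge3$. Their proof treats eight exceptional groups one at a time and uses intersection lattices determined by computer. We give a short proof that can be checked by hand. It rests on the pigeonhole principle and on the fact that, in the exceptional groups of rank at least three, the orthogonal complement of a suitable root is spanned by roots. The classification of supersolvable reflection arrangements follows as a by-product.

## 1. Introduction

A partition of a central arrangement $\mathcal A$ in $V$ is *nice* (Terao [Te]) if it satisfies two conditions:

- hyperplanes chosen from distinct blocks are linearly independent;
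- for each intersection $X\ne V$ of hyperplanes of $\mathcal A$, some block has exactly one hyperplane containing $X$.

An arrangement is *nice* if it has a nice partition. We write $\mathcal A(W)$ for the arrangement of reflecting hyperplanes of a reflection group $W$.

**Theorem.** *Let $W$ be a finite irreducible complex reflection group of rank $\ell\ge1$. The following are equivalent.*

(a) *$\mathcal A(W)$ is nice.*

(b) *$\mathcal A(W)$ is supersolvable, or $W=G(r,r,3)$ with $r\ge3$.*

(c) *$\ell\le2$, or $W$ has type $A_\ell$, or $W=G(r,p,\ell)$ with $p\ne r$, or $W=G(r,r,3)$ with $r\ge 3$.*

**Previous work.** Terao [Te] showed that supersolvable arrangements are nice and that the arrangement of $D_4$ is not. Jambu and Paris [JP] observed that the arrangement of $G(3,3,3)$ is nice. The equivalence of (a) and (b) is the main theorem of Hoge and Röhrle [HR2, Theorem 1.3]. The equivalence of (b) and (c) follows from their earlier paper [HR1]. Later work on nice arrangements, such as [MR] and [LWZ], quotes the theorem, and I know of no other proof.

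The difficulty lies in excluding the fifteen exceptional groups of rank at least three. In [HR2], seven of them are reduced to parabolic subgroups. The other eight are treated individually, from lists of 238 hyperplanes in all, with incidences found using CHEVIE and Sage. The argument for $G_{27}$, for example, traces a hypothetical partition through 25 selected intersections.

**What is new.** The contribution of this note is the proof of (a)$\Rightarrow$(c). It consists of three short arguments, none of which requires computing an intersection lattice.

1. A general obstruction, proved from irreducibility alone, excludes all $G(r,r,\ell)$ with $\ell\ge4$ and ten exceptional groups.
2. One argument about four coordinate vectors excludes $F_4$, $G_{29}$ and $G_{31}$.
3. One argument about three orthogonal roots excludes $G_{24}$ and $G_{27}$.

The first generalizes the counting used in [HR2] for $G(r,r,4)$, $H_3$ and $G_{25}$.

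Like [HR2], we use the Shephard–Todd classification. The standard facts that we need about the groups are stated in Section 3. Everything about nice partitions and supersolvability is proved here from the definitions. We do not use freeness, exponents or the Orlik–Solomon algebra.

## 2. Nice colourings

Let $W$ act unitarily on $V=\mathbb C^\ell$. A *root* is a nonzero vector orthogonal to a reflecting hyperplane. **Proportional roots are regarded as equal.**

A *flat* is a subspace spanned by roots. Thinking projectively, we call a two-dimensional flat a *line*. A line is *short* if it contains exactly two roots. Since $W$ is irreducible, $V$ is a flat.

The map $X\mapsto X^\perp$ identifies the intersections of reflecting hyperplanes with the flats. A nice partition is therefore the same as a colouring of the roots with the following properties.

- **(N1)** Roots of pairwise distinct colours are linearly independent.
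- **(N2)** In every nonzero flat, some colour occurs exactly once.

**Lemma 1** (Terao). *In a nice colouring, a flat of dimension $k$ carries exactly $k$ colours.*

*Proof.* It carries at most $k$ colours by (N1). For the lower bound use induction, the case $k=0$ being trivial. Take a root $a$ whose colour occurs once in the flat, and extend it to a basis of the flat consisting of roots. The other basis vectors span a flat not containing $a$. That flat carries $k-1$ colours, none of which is the colour of $a$. ∎

Given a nice colouring, we always write $o$ for a root whose colour occurs only once in $V$. Lemma 1 and (N2) give two rules.

**Line rule.** *Each line carries exactly two colours, and one of them occurs on it only once.* In particular:

- the two roots of a short line have different colours;
- on a line through $o$, all roots other than $o$ have the same colour;
- among any four roots on a line, three have the same colour.

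**Pigeonhole rule.** *If $U,U'$ are flats not containing $o$ and $\dim U+\dim U'=\ell$, then some colour occurs in both.*

Indeed, only $\ell-1$ colours are available to $U$ and $U'$.

## 3. Standard facts about reflection groups

For a flat $U$, let $W(U)$ be the group generated by the reflections whose roots lie in $U$. Steinberg's theorem [St] says that the pointwise stabilizer in $W$ of any subspace is generated by the reflections it contains. So the groups $W(U)$ are the parabolic subgroups. The roots of $W(U)$ are exactly the roots in $U$. If $U$ is a line on which $W(U)$ acts reducibly, then $U$ is short.

**Lemma 2.** *Let $s\in W$ be a reflection with root $a$ and eigenvalue $\zeta\ne1$. If the scalar $\zeta$ belongs to $W$, then $a^\perp$ is a flat, and some element of $W(a^\perp)$ acts on it as the scalar $\zeta^{-1}$.*

*Proof.* The element $g=\zeta^{-1}s$ fixes $a$ and acts on $a^\perp$ as $\zeta^{-1}$. By Steinberg's theorem, $g$ is a product of reflections with roots in $a^\perp$. The span of these roots contains the image of $g-1$, which is $a^\perp$. ∎

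We use the following descriptions of the groups. For the classification, the centres and the roots, see [ST] and [LT]. For the parabolic subgroups, see [OT, Appendix C] or [Ta].

**(F1) The classification.** The irreducible groups of rank $\ell\ge3$ are $A_\ell$, the groups $G(r,p,\ell)$ with $r\ge2$ and $p\mid r$, and the fifteen exceptional groups listed in (F2) and (F3). We have $G(2,2,3)=A_3$. The roots of $G(r,p,\ell)$ are the vectors $e_j-\zeta e_k$ with $j\ne k$ and $\zeta^r=1$, together with the $e_j$ if $p\ne r$.

**(F2) Twelve exceptional groups.** In the table, $I_2(m)$ is the dihedral group of order $2m$. The centre of an irreducible group consists of scalars.

| $W$ | order of the centre | irreducible parabolic subgroups of rank two |
|---|---|---|
| $E_6,\ E_7,\ E_8,\ G_{33},\ G_{34}$ | $1,\ 2,\ 2,\ 2,\ 6$ | $I_2(3)$ |
| $H_3,\ H_4$ | $2,\ 2$ | $I_2(3),\ I_2(5)$ |
| $G_{25},\ G_{32}$ | $3,\ 6$ | $G_4$ |
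| $G_{26}$ | $6$ | $G_4,\ G(3,1,2)$ |
| $G_{24}$ | $2$ | $I_2(3),\ I_2(4)$ |
| $G_{27}$ | $6$ | $I_2(3),\ I_2(4),\ I_2(5)$ |

The groups $G_{24}$ and $G_{27}$ have no reducible parabolic subgroups of rank two.

In suitable orthonormal coordinates, the roots of $I_2(m)$ are $(\cos\frac{k\pi}m,\sin\frac{k\pi}m)$ for $0\le k<m$. The reflections of $G_4$ have order three, and its roots are $(1,0)$ and $(1,\sqrt2\,\omega)$ with $\omega^3=1$.

**(F3) The other three exceptional groups.** In suitable orthonormal coordinates on $\mathbb C^4$, their roots are as follows, where $j\ne k$.

- $F_4$: $\ e_j$, $\ e_j\pm e_k$, and $(1,\pm1,\pm1,\pm1)$.
- $G_{29}$: $\ e_j$, $\ e_j\pm e_k$, and the coordinate permutations of $(\pm1,\pm1,\pm i,\pm i)$.
- $G_{31}$: $\ e_j$, $\ e_j\pm e_k$, $\ e_j\pm ie_k$, and $(1,i^a,i^b,i^c)$ with $a+b+c$ even.

The groups $G_{29}$ and $G_{31}$ are transitive on their roots. The group $F_4$ has two orbits of roots, which are interchanged by the linear map
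$$x\mapsto(x_1+x_2,\ x_1-x_2,\ x_3+x_4,\ x_3-x_4).$$

## 4. Proof that (a) implies (c)

By (F1), we must exclude the groups $G(r,r,\ell)$ with $r\ge2$ and $\ell\ge4$, and the fifteen exceptional groups.

### 4.1. A general obstruction

A *splitting* is a decomposition $V=U\oplus U'$ into nonzero flats such that every line joining a root of $U$ to a root of $U'$ is short.

**Lemma 3.** *An irreducible reflection group with a splitting has no nice colouring.*

*Proof.* Suppose it has one. By the line rule, $U$ and $U'$ have no colour in common. By the pigeonhole rule, $o\in U\cup U'$. Every $W$-translate of the splitting is again a splitting, so the whole orbit $Wo$ lies in $U\cup U'$.

No reflection $s$ carries a root $x$ of one summand into the other, because $x-sx$ would be a third root on the line through $x$ and $sx$. Since reflections generate $W$, the orbit $Wo$ lies in a single summand. This contradicts irreducibility. ∎

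**The groups $G(r,r,\ell)$ with $r\ge2$ and $\ell\ge4$.** Take $U=\langle e_1,e_2\rangle$ and $U'=\langle e_3,\dots,e_\ell\rangle$. Both are flats. A third root on a line joining a root of $U$ to a root of $U'$ would have four nonzero coordinates. There is no such root, so this is a splitting.

**The ten groups in the first four rows of (F2).** Choose a reflection $s$, of order three for $G_{25}$ and $G_{32}$ and of order two otherwise. Let $a$ be its root. We claim that $V=\langle a\rangle\oplus a^\perp$ is a splitting.

If $W\ne E_6$, then $a^\perp$ is a flat by Lemma 2 and the orders of the centres. In $E_6$ we take $a$ to be the highest root. It is orthogonal to five simple roots, so $a^\perp$ is again a flat.

Let $b$ be a root in $a^\perp$. None of $I_2(3)$, $I_2(5)$, $G_4$ has two orthogonal roots. The group $G(3,1,2)$ occurs only for $G_{26}$, where $s$ has order two. Its only orthogonal pair of roots is $e_1,e_2$, and its reflections with these roots have order three. Hence $W(\langle a,b\rangle)$ is none of the irreducible groups in the table, and the line $\langle a,b\rangle$ is short. This proves the claim.

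By Lemma 3, none of these groups has a nice colouring.

### 4.2. The groups $F_4$, $G_{29}$ and $G_{31}$

By (F3), no root has exactly three nonzero coordinates. Consequently:

$(*)$ *The line joining $e_j$ to a root of $e_j^\perp$ is short unless that root is some $e_k$.*

Indeed, any other root of $e_j^\perp$ has two nonzero coordinates, so a third root on the line would have three.

Suppose there is a nice colouring. By (F3), the linear maps that permute the roots do so transitively. After transporting the colouring by such a map, we may assume that all four coordinates of $o$ are nonzero.

The pigeonhole rule then applies to the flats $\langle e_j\rangle$ and $e_j^\perp$. So some root of $e_j^\perp$ has the colour of $e_j$. By $(*)$ and the line rule, that root is some $e_k$. Thus each of $e_1,\dots,e_4$ shares its colour with another of them. After renumbering, $e_1$ has the colour of $e_3$ and $e_2$ has the colour of $e_4$. These two colours may coincide.

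By $(*)$, neither of the roots $e_1\pm e_2$ has the colour of $e_3$ or of $e_4$. So no three of the four collinear roots
$$e_1,\quad e_2,\quad e_1+e_2,\quad e_1-e_2$$
have the same colour. This contradicts the line rule.

### 4.3. The groups $G_{24}$ and $G_{27}$

By (F2), every line has type $I_2(m)$ with $m\in\{3,4,5\}$. Hence all reflections have order two. Moreover, two orthogonal roots span a line of type $I_2(4)$, and two roots at angle $\pi/3$ span a line with exactly three roots.

Suppose there is a nice colouring. Since $-1\in W$, Lemma 2 shows that $o^\perp$ is a line whose dihedral group contains $-1$. So this line has type $I_2(4)$, and its four roots form two orthogonal pairs. Three of the four have the same colour, say red. Hence $o^\perp$ contains two orthogonal red roots $x,y$.

Take $o,x,y$ of length one. The lines $\langle o,x\rangle$ and $\langle o,y\rangle$ have type $I_2(4)$. After multiplying $x$ and $y$ by scalars of modulus one, we may therefore assume that $o\pm x$ and $o\pm y$ are roots. These four roots are red, by the line rule for lines through $o$.

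For either sign, the red roots $o+x$ and $o\pm y$ are at angle $\pi/3$. So their line has exactly three roots, and the third is not red. The reflection with root $o+x$ sends $o\pm y$ to
$$(o\pm y)-(o+x)=-(x\mp y),$$
so the third root is $x\mp y$.

Thus the line $o^\perp$ contains two red roots $x,y$ and two roots $x+y,\ x-y$ that are not red. This contradicts the line rule, and completes the proof that (a) implies (c). ∎

## 5. The remaining implications

These arguments are known and are included for completeness.

A flat $U$ is *modular* if $U\cap F$ is a flat for every flat $F$. This is the usual condition on sums of intersections of hyperplanes [OT, §2.1], read through $X\mapsto X^\perp$. The arrangement is *supersolvable* if there is a chain of modular flats
$$0=U_0\subset U_1\subset\dots\subset U_\ell=V,\qquad \dim U_k=k.$$

### 5.1. Proof that (c) implies (b)

If $\ell\le2$, every flat is modular.

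Next consider the roots $e_j$ and $e_j-\zeta e_k$, with $\zeta^r=1$, of $G(r,p,\ell)$ for $p\ne r$. For $r=1$ this configuration is linearly isomorphic to that of $A_\ell$, so the argument covers that case too.

Put $U_k=\langle e_1,\dots,e_k\rangle$, and scale the roots in $U_k\setminus U_{k-1}$ to have $k$th coordinate $1$. The difference of two distinct such roots is a root in $U_{k-1}$. Eliminating the $k$th coordinate from a spanning set of roots shows that, if $F\subseteq U_k$ is a flat, then so is $F\cap U_{k-1}$. By descending induction, every $U_k$ is modular. ∎

### 5.2. Proof that (b) implies (a)

**Supersolvable arrangements** (Terao [Te]). Given a modular chain, give colour $k$ to the roots in $U_k\setminus U_{k-1}$. Then (N1) is clear. For a nonzero flat $F$, take the least $k$ with $F\cap U_k\ne0$. This intersection is a one-dimensional flat, and its root is the only root of colour $k$ in $F$. So (N2) holds.

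**The groups $G(r,r,3)$** (the colouring is that of [HR2]). Let $\zeta$ be a primitive $r$th root of unity. The roots form three families,
$$a_i=e_1-\zeta^ie_2,\qquad b_j=e_2-\zeta^je_3,\qquad c_k=e_3-\zeta^ke_1\qquad(i,j,k\in\mathbb Z/r).$$
Each family is the set of roots on a line. Since $\det(a_i,b_j,c_k)=1-\zeta^{i+j+k}$, the other lines are the triples $\{a_i,b_j,c_k\}$ with $i+j+k=0$.

Colour $a_0$ black. Colour $b_0$, $c_0$ and the other $a_i$ red. Colour the remaining roots blue. There are three kinds of line to check.

- Each family has two colours, and its member of index $0$ is alone in its colour.
- In a triple with $i=0$, the roots $b_j,c_k$ are both red or both blue.
- A triple with $i\ne0$ has no black root. It contains the red root $a_i$ and at least one blue root.

So every line has exactly two colours, one of which occurs once. Since the rank is three, this gives (N1). It also gives (N2), because black occurs once in $V$. This completes the proof of the Theorem. ∎

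## 6. A by-product

**Corollary** ([HR1, Theorem 1.2], irreducible case). *For irreducible $W$, the arrangement $\mathcal A(W)$ is supersolvable if and only if $\ell\le2$, or $W$ has type $A_\ell$, or $W=G(r,p,\ell)$ with $p\ne r$.*

*Proof.* By the Theorem and Section 5.1, it remains to show that $G(r,r,3)$ has no modular line when $r\ge3$. Any two lines in $\mathbb C^3$ have nonzero intersection, so a modular line would share a root with every line. But the three families are pairwise disjoint, and the triple $\{a_i,b_j,c_k\}$ is disjoint from the triple $\{a_{i+1},b_{j+1},c_{k-2}\}$. ∎
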